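\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\rel}{\mathrel{\triangleright}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Zer}{Zer}
\newcommand{\head}[1]{\par\smallskip\noindent\textsc{#1}\ }

\begin{document}

\title[Quantified formulas with few quadratic polynomials]
{The complexity of quantifier elimination and of the decision problem
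for formulas with few quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10, 03C10; Secondary 68Q17, 68W30}
\keywords{Quantifier elimination, Quadratic inequalities, Semi-algebraic sets,
Real polynomial hierarchy}

\begin{abstract}
Let $\Phi$ be a prenex formula over the reals with $\omega$ blocks of
quantifiers, whose atoms are sign conditions on a fixed number $m$ of
polynomials of degree at most two, in any number of variables.
We prove that quantifier elimination for such formulas requires output of
exponential size already for $m=2$ and $\omega=1$: there is a compact set
defined by two convex quadratic inequalities, such that every quantifier-free
description of its projection to $\R^n$ contains a polynomial with at least
$2^{n/2}$ monomials. This answers a question of Basu and Zell. For $m=2$ and
unrestricted $\omega$ we obtain a doubly exponential lower bound.

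We also determine the complexity of deciding sentences of this form, for all
$m$ and $\omega$. For $m=1$ the problem is solvable in polynomial time, even
if $\omega$ is unrestricted. For $m=2$ it is solvable in polynomial time if
$\omega\le2$, and otherwise is complete for level $\omega-2$ of the real
polynomial hierarchy. For $m\ge3$ and $\omega\ge2$ it is complete for level
$\omega-1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

By a {\em quadric} we mean a polynomial with integer coefficients of total
degree at most two. An {\em $m$-quadric formula} is a prenex formula whose
quantifier-free part, or {\em matrix}, is a Boolean combination of atoms
$Q>0$, $Q=0$, $Q<0$, with $Q$ in a family of at most $m$ quadrics. All
variables range over $\R$. Throughout, $m$ is fixed and the number of
variables is not. Running times refer to the Turing model, with integers
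written in binary, unless we say otherwise.

Without a bound on $m$, existential sentences of this kind express the
solvability of arbitrary polynomial systems. For fixed $m$ they are much
simpler. Barvinok \cite{Bar93} gave a polynomial time algorithm that tests
whether $m$ quadratic forms have a non-trivial common zero, and in
\cite{Bar97} he bounded the Betti numbers of a set defined by $m$ quadratic
inequalities by a polynomial in the dimension. Grigoriev and Pasechnik
extended the algorithmic result as follows (see also \cite{Bie} for
optimization).

\begin{theorem}\cite{GP}
\label{the:GP}
Let $D$ be a subring of $\R$, let $Q_1,\ldots,Q_k\in D[Y_1,\ldots,Y_n]$ have
degree at most $2$, and let $p\in D[Z_1,\ldots,Z_k]$ have degree at most $d$.
There is an algorithm that decides whether $p(Q_1,\ldots,Q_k)$ has a real
zero using $(dn)^{O(k)}$ arithmetic operations and comparisons in $D$. For
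$D=\Z$, the integers occurring in the computation have bit size at most
$(dn)^{O(k)}$ times that of the input.
\end{theorem}

In particular, existential $m$-quadric sentences are decidable in polynomial
time. Much less is known when there are free variables or further
quantifiers. Basu and Zell \cite{BZ} studied the projection of a compact set
defined by a fixed number of weak quadratic inequalities, and computed its
first few Betti numbers in polynomial time. Their algorithm avoids describing
the projection. They left open whether a quantifier-free description can be
computed in polynomial time, and more generally whether quantifier
elimination is efficient when the number of quadratic inequalities is
constant \cite[Section 1]{BZ}. We answer these questions, and we classify the
corresponding decision problems.

\subsection{Bounds on the Size of Quantifier-free Descriptions}
The projection of an ellipsoid is an ellipsoid, so the first case to consider
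is that of two inequalities. Here the answer is already negative.

\begin{theorem}
\label{the:oneblock}
For $n\ge2$, let $K_n\subset\R^n$ be the projection to the $x$-coordinates of
the compact convex set
\[
\Big\{(x,y)\in\R^n\times\R^n \;\Big|\; \sum_{i=1}^n i\,y_i^2\le1\ \wedge\
\sum_{i=1}^n(x_i-y_i)^2\le1\Big\}.
\]
Every quantifier-free formula defining $K_n$, with polynomials of any degrees
and with any real coefficients, contains a polynomial having at least
$2^{n/2}$ monomials.
\end{theorem}

If quantifiers may alternate, two inequalities already produce the doubly
exponential growth found by Davenport and Heintz \cite{DH} for unrestricted
formulas.

\begin{theorem}
\label{the:manyblocks}
For every $k\ge1$ there is a $2$-quadric formula with matrix
$Q_1\ge0\wedge Q_2\ge0$, with one free variable, $O(k)$ bound variables and
coefficients of absolute value $O(k)$, such that the polynomials in any
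equivalent quantifier-free formula have at least $2^{2^k-1}$ monomials in
total.
\end{theorem}

This matches the doubly exponential upper bound given by cylindrical
algebraic decomposition \cite{BPRbook}, up to a constant factor in the top
exponent.

\begin{remark}
These bounds apply when output polynomials are given as dense or sparse lists
of coefficients, as is usual in quantifier elimination. Theorem
\ref{the:oneblock} has no analogue for descriptions by programs, since
Theorem \ref{the:GP} tests membership in $K_n$ in polynomial time. The
results that follow concern sentences, and so involve no choice of output
encoding.
\end{remark}

\subsection{Complexity of the Decision Problem}
For $k\ge1$, let $\Sigma_k\R$ be the class of problems having a polynomial
time many-one reduction to the truth of prenex sentences over the ordered
field $\R$, with $k$ alternating blocks of quantifiers starting with
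$\exists$, and with arbitrary matrix \cite{BC,SS}. These classes and their
complements form the real polynomial hierarchy. Its first level
$\Sigma_1\R=\exists\R$ contains NP.

\begin{notation}
We denote by $\FO(m)$ the problem of deciding the truth of $m$-quadric
sentences. We denote by $\Sigma(m,\omega)$ its restriction to sentences with
$\omega$ alternating, possibly empty, blocks starting with $\exists$.
\end{notation}

Theorem \ref{the:GP} solves $\Sigma(m,1)$ in polynomial time. Our main
theorem covers all the other cases. Prefixes starting with $\forall$ reduce
to these by negation.

\begin{theorem}
\label{the:main}
\leavevmode
\begin{enumerate}
\item $\FO(1)$ is solvable in polynomial time.
\item $\Sigma(2,2)$ is solvable in polynomial time, and $\Sigma(2,\omega)$ is
$\Sigma_{\omega-2}\R$-complete for every $\omega\ge3$.
\item $\Sigma(m,\omega)$ is $\Sigma_{\omega-1}\R$-complete for all $m\ge3$
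and $\omega\ge2$.
\item For every $m\ge2$, $\FO(m)$ is polynomial time equivalent to the full
first-order theory of the reals.
\end{enumerate}
\end{theorem}

Thus fixing the number of quadrics saves one block of quantifiers when
$m\ge3$, two blocks when $m=2$, and all of them when $m=1$. For example,
whether the projection of a set defined by two quadrics is the whole space
can be decided in polynomial time, while for three quadrics this is complete
for the complement of $\exists\R$. By part (4) and the exponential lower
bound of Fischer and Rabin \cite{FR}, $\FO(2)$ has no polynomial time
algorithm, unconditionally.

The saving of a second block for $m=2$ comes from the following duality
theorem. It assumes no convexity, boundedness or regularity.

\begin{theorem}
\label{the:dual}
There are an absolute constant $m_0$ and a polynomial time algorithm that
transforms any universal $2$-quadric formula into an equivalent existential
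$m_0$-quadric formula with the same free variables.
\end{theorem}

By Theorem \ref{the:main}(3), no such algorithm exists for three quadrics
unless $\mathrm{P}=\exists\R$.

\subsubsection{Relation to earlier techniques}
Studying a quadratic system through the index of the linear combinations of
its members is the method of Agrachev \cite{Agr}. Basu, Pasechnik and Roy
\cite{BPaR} developed it for {\em partly quadratic} systems, in which a few
variables may occur with high degree. We use that notion, and their
description of the index by sign conditions on the multipliers. Exchanging a
universal quantifier for a multiplier by means of the S-lemma is standard in
robust optimization \cite{BN}. Theorem \ref{the:dual} carries this out for
all sign conditions and all degenerate values of the free variables. The
theorems of the alternative on which it rests are essentially known, and are
attributed in Section \ref{subsec:two}.

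Section \ref{sec:lower} contains the proofs of Theorems \ref{the:oneblock}
and \ref{the:manyblocks}, together with the constructions used for hardness.
In Section \ref{sec:algo} we give the algorithms and prove Theorems
\ref{the:dual} and \ref{the:main}.

\section{Proofs of the Lower Bounds}
\label{sec:lower}

\subsection{Mathematical Preliminaries}
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the standard inner product and
norm, and $\Zer(f)$ for the real zero set of $f$.

\subsubsection{Monomials and branches}
The first lemma says that a hypersurface with many transversal branches at
one point has no sparse equation. Its proof is a variant of the argument by
partial derivatives and trailing monomials that is used in \cite{FSTW} to
bound the sparsity of multiples of a polynomial.

\begin{lemma}
\label{lem:sparse}
Let $x^*\in(\C\setminus\{0\})^n$, and let $g_1,\ldots,g_r$ be holomorphic
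germs vanishing at $x^*$, with linearly independent differentials there. If a
non-zero polynomial $G$ vanishes on each germ $\{g_j=0\}$, then $G$ has at
least $2^r$ monomials.
\end{lemma}

\begin{proof}
Suppose that $G$ has $t$ monomials, and put
$g(w)=G(x_1^*e^{w_1},\ldots,x_n^*e^{w_n})$. This is a non-zero linear
combination of $t$ exponentials of linear forms. Hence its partial
derivatives of all orders span a space of dimension at most $t$.

In the coordinates $w$, each $g_j$ divides $g$ in the ring of convergent power
series. After a linear change of coordinates, the linear part of $g_j$ is
$w_j$. The lowest homogeneous part of $g$ is then divisible by
$w_1\cdots w_r$. Order the monomials first by degree and then
lexicographically, and let $w^\beta$ be the least one occurring in $g$. It is
divisible by $w_1\cdots w_r$. For $I\subset\{1,\ldots,r\}$, the least
monomial of $(\prod_{i\in I}\partial_i)g$ is therefore
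$w^\beta/\prod_{i\in I}w_i$. These $2^r$ monomials are distinct, so the
corresponding derivatives are linearly independent.
\end{proof}

\subsubsection{Reduction to quadratic equations}
The next lemma is standard (see for instance \cite{SS}). Terms are built from
variables and $0,1$ by addition, subtraction and multiplication.

\begin{lemma}
\label{lem:tseitin}
A quantifier-free formula $\Psi(x)$ with $L$ symbols can be transformed in
polynomial time into an equivalent formula
$\exists u\,\bigwedge_{j=1}^r q_j(x,u)=0$, where $r=O(L)$ and each $q_j$ is a
quadric in at most three variables with coefficients of absolute value
$O(1)$.
\end{lemma}

\begin{proof}
Rewrite $\Psi$ using only $\wedge$, $\vee$ and atoms $T=0$, $T>0$. Replace
each atom $T>0$ by $Tw^2-1=0$, with a new existentially quantified variable
$w$. Replace disjunctions of equations by products and conjunctions by sums
of squares. Finally, introduce one variable and one equation for each
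arithmetic operation performed.
\end{proof}

\subsection{Proof of Theorem \ref{the:oneblock}}
The set $K_n$ is the Minkowski sum of an ellipsoid and a ball. We use the
classical description of its boundary as the envelope of a one-parameter
family of ellipsoids (see \cite{KV}). Although this boundary is smooth, its
Zariski closure has a complex point with many branches.

\begin{proof}[Proof of Theorem \ref{the:oneblock}]
Put $a_i=1/i$, and define
\[
Y=\Big\{(\nu,s)\in\C^n\times\C\;\Big|\;\sum_i\nu_i^2=1,\
\sum_ia_i\nu_i^2=s^2,\ s\ne0\Big\},
\]
and $\varphi:Y\to\C^n$ by $\varphi(\nu,s)_i=\nu_i(s+a_i)/s$. The set $Y$ is
Zariski open in the projective variety defined by the forms
$\sum_i\nu_i^2-\nu_0^2$ and $\sum_ia_i\nu_i^2-s^2$. These forms are diagonal,
and their pairs of coefficients $(1,a_i)$, $(-1,0)$, $(0,-1)$ are pairwise
non-proportional. So they define a smooth complete intersection of dimension
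$n-1\ge1$, and $Y$ is irreducible. Let $Y_+$ be the set of real points of $Y$
with $s>0$. It is a non-empty open set of smooth real points, and hence is
Zariski dense in $Y$.

For $(\nu,s)\in Y_+$, the form $\la\nu,\cdot\ra$ attains its maximum on the
unit ball at $\nu$, and on the ellipsoid $\sum_iy_i^2/a_i\le1$ at
$(a_i\nu_i/s)_i$. Hence $\varphi(\nu,s)$ is a boundary point of $K_n$.

Now fix a quantifier-free formula defining $K_n$. At each boundary point one
of its non-zero polynomials vanishes, since otherwise all signs would be
locally constant. Thus the product of these polynomials vanishes on
$\varphi(Y_+)$. By density and irreducibility, one of them, say $G$, vanishes
on all of $\varphi(Y)$.

Consider the function
\[
f(s,x)=1+\frac1s-\sum_{i=1}^n\frac{x_i^2}{s+a_i},
\qquad s\notin\{0,-a_1,\ldots,-a_n\},\quad x\in\C^n.
\]
Put $\nu_i=sx_i/(s+a_i)$. The equation $\partial f/\partial s=0$ becomes
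$\sum_i\nu_i^2=1$, and given this, $f=0$ becomes $\sum_ia_i\nu_i^2=s^2$.
Therefore
\begin{equation}
\label{eqn:envelope}
f(s,x)=\frac{\partial f}{\partial s}(s,x)=0\quad\Longrightarrow\quad G(x)=0.
\end{equation}

Let $r=\lceil n/2\rceil$, and let $s_1,\ldots,s_r$ be distinct positive
numbers. Put $P(s)=\prod_j(s-s_j)^2$ if $n$ is odd, and
$P(s)=(s+2)\prod_j(s-s_j)^2$ if $n$ is even. Then $P$ is monic of degree
$n+1$, and $P(-a_i)\ne0$ for all $i$. Multiplying the $s_j$ by a common
positive factor, we arrange that $P(0)=a_1\cdots a_n$. The partial fraction
expansion then reads
\[
\frac{P(s)}{s\prod_i(s+a_i)}=1+\frac1s-\sum_{i=1}^n\frac{u_i}{s+a_i},
\qquad u_i\ne0.
\]
Choose $x_i^*\in\C$ with $(x_i^*)^2=u_i$. Then $f(\cdot,x^*)$ has a zero of
order exactly two at each $s_j$.

By the implicit function theorem there are holomorphic germs $\sigma_j(x)$ at
$x^*$, with $\sigma_j(x^*)=s_j$ and
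$\frac{\partial f}{\partial s}(\sigma_j(x),x)=0$. Put
$g_j(x)=f(\sigma_j(x),x)$. Then $g_j(x^*)=0$, and $G$ vanishes on $\{g_j=0\}$
by \eqref{eqn:envelope}. Moreover,
\[
\frac{\partial g_j}{\partial x_i}(x^*)=-\frac{2x_i^*}{s_j+a_i}.
\]
Up to non-zero column factors this is an $r\times n$ Cauchy matrix, so it has
rank $r$. By Lemma \ref{lem:sparse}, $G$ has at least $2^r\ge2^{n/2}$
monomials.
\end{proof}

\subsection{Two Quadrics and Two Additional Blocks}
In this subsection and the next, $q_1,\ldots,q_r$ are quadrics in
$x=(x_1,\ldots,x_n)$, with $r$ arbitrary, and $V\subset\R^n$ is their common
zero set. We put $x_0=1$.

Let $I_j$ consist of $0$ and the indices of the variables occurring in $q_j$.
Write $q_j=\sum_{\alpha\in I_j}x_\alpha\ell_{j\alpha}(x)$, where the
$\ell_{j\alpha}$ have integer coefficients and degree at most one. Introduce
variables $y_{j\alpha},z_{j\alpha}$ for $1\le j\le r$, $\alpha\in I_j$, and
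let
\begin{equation}
\label{eqn:two}
Q_1=\sum_{j,\alpha}z_{j\alpha}y_{j\alpha},\qquad
Q_2=\sum_{j,\alpha}y_{j\alpha}\ell_{j\alpha}(x)
-\sum_{j,\alpha}z_{j\alpha}(x_\alpha+j\,y_{j\alpha}).
\end{equation}

\begin{proposition}
\label{pro:two}
The formula $\forall y\,\exists z\,(Q_1\ge0\wedge Q_2\ge0)$ defines $V$.
\end{proposition}

\begin{proof}
Fix $x$ and $y$. Put $w_{j\alpha}=x_\alpha+jy_{j\alpha}$ and
$c=\sum y_{j\alpha}\ell_{j\alpha}(x)$, so that $Q_1=\la z,y\ra$ and
$Q_2=c-\la z,w\ra$. If $w$ is not a non-negative multiple of $y$, there is a
$z$ with $\la z,y\ra\ge0$ and $\la z,w\ra<0$, and a large multiple of $z$
satisfies both inequalities. If $w=ty$ with $t\ge0$, then $Q_2=c-tQ_1$, and
the inequalities have a solution exactly when $c\ge0$.

The equation $w=ty$ says that $(t-j)y_{j\alpha}=x_\alpha$ for all $j,\alpha$.
Taking $\alpha=0$ shows that it has no solution $y$ for
$t\in\{1,\ldots,r\}$. For any other $t$ it has exactly one, and for this
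solution
\[
c=\sum_{j=1}^r\frac{q_j(x)}{t-j}.
\]
So the formula holds at $x$ if and only if this rational function is
non-negative on $[0,\infty)\setminus\{1,\ldots,r\}$. A rational function
changes sign at a simple pole, so this is equivalent to
$q_1(x)=\cdots=q_r(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:manyblocks}]
We start from the doubling construction of \cite{FR,DH}. Let $\Phi_0(a,b)$ be
$b=2a^2-1$, and let $\Phi_i(a,b)$ be
\[
\exists c\,\forall a'\,\forall b'\,
\Big[\big((a',b')=(a,c)\vee(a',b')=(c,b)\big)\Rightarrow\Phi_{i-1}(a',b')\Big],
\]
with new bound variables at each stage. Then $\Phi_k$ defines the graph of
the $2^k$-th iterate of $2a^2-1$, which is the Chebyshev polynomial of degree
$2^{2^k}$. So $\Phi_k(x,0)$ defines a set of $2^{2^k}$ real points.

The prenex form of $\Phi_k(x,0)$ has $O(k)$ symbols. Apply Lemma
\ref{lem:tseitin} to its matrix, and then Proposition \ref{pro:two}. Since
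$r=O(k)$ and $\#(I_j)\le4$, the resulting formula has $O(k)$ variables and
coefficients of absolute value $O(k)$. In an equivalent quantifier-free
formula, each of the $2^{2^k}$ points is a root of a non-zero polynomial. By
Descartes' rule of signs a polynomial with $t$ monomials has fewer than $2t$
real roots, and the bound follows.
\end{proof}

\subsection{Three Quadrics and One Additional Block}
With a third quadric the inner existential block can be avoided. The idea is
to regard three quadrics as the coefficients of one binary quadratic form.

\begin{proposition}
\label{pro:three}
Given $q_1,\ldots,q_r$, one can compute in polynomial time quadrics
$Q_1,Q_2,Q_3$ in $x$ and further variables $v$, such that
\[
\R^n\setminus V=\{x\mid\exists v\,(Q_1<0\wedge Q_2<0\wedge Q_3<0)\}.
\]
\end{proposition}

\begin{proof}
Write $q_j=\sum_{0\le\alpha\le\beta\le n}\kappa_{j\alpha\beta}x_\alpha x_\beta$,
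and put
\[
N=\sum_{j,\alpha,\beta}|\kappa_{j\alpha\beta}|,\qquad
\hat x=(x_0,\ldots,x_n),\qquad \rho(t)=\sum_{i=0}^rt^{2i}.
\]
For each non-zero $\kappa=\kappa_{j\alpha\beta}$ we have
\[
|\kappa|\big(t^{j-1}x_\alpha+\sign(\kappa)\,t^jx_\beta\big)^2
=|\kappa|t^{2j-2}x_\alpha^2+2\kappa t^{2j-1}x_\alpha x_\beta
+|\kappa|t^{2j}x_\beta^2 .
\]
In the sum of these expressions, each monomial $t^{2i}x_\alpha^2$ with
$0\le i\le r$ and $0\le\alpha\le n$ has coefficient at most $N$. Add a
multiple of $(t^ix_\alpha)^2$ to raise this coefficient to $N$. We obtain an
identity
\begin{equation}
\label{eqn:sos}
\sum_kd_k\,a_k(t,x)^2=N\rho(t)|\hat x|^2+2\sum_{j=1}^rt^{2j-1}q_j(x)
\end{equation}
with polynomially many terms. Here the $d_k$ are positive integers, and
$a_k=\sum_{i=0}^ra_{ki}(x)t^i$ with $\deg(a_{ki})\le1$.

Introduce variables $y_{ki}$ for $1\le i\le r$, put $y_{k0}=y_{k,r+1}=0$, and
define a quadratic form in $(\xi,\eta)$ by
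\[
R(\xi,\eta)=\sum_kd_k\sum_{i=0}^r
\big(\xi\,(a_{ki}(x)+y_{ki})-\eta\,y_{k,i+1}\big)^2-N|\hat x|^2\xi^2 .
\]
Its coefficients are quadrics in $(x,y)$.

Fix $x$, $t$ and $k$, and let $e_i=a_{ki}(x)+y_{ki}-ty_{k,i+1}$ for
$0\le i\le r$. The sum $\sum_it^ie_i$ telescopes to $a_k(t,x)$. The affine map
$(y_{k1},\ldots,y_{kr})\mapsto e\in\R^{r+1}$ is injective, since
$e_r,\ldots,e_1$ successively determine $y_{kr},\ldots,y_{k1}$. Its image is
therefore the whole hyperplane $\sum_it^ie_i=a_k(t,x)$, on which the minimum
of $|e|^2$ is $a_k(t,x)^2/\rho(t)$. Together with \eqref{eqn:sos} this gives
\[
\min_yR(1,t)=\frac2{\rho(t)}\sum_{j=1}^rt^{2j-1}q_j(x).
\]
The right hand side is odd in $t$, so it takes a negative value exactly when
$x\notin V$. A form that is negative somewhere is negative at a point with
$\xi\ne0$. Hence $x\notin V$ if and only if, for some $y$, the form $R$ takes
a negative value.

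Finally, let $v=(y,p_1,p_2)$, and define $Q_1,Q_2,Q_3$ by
\begin{equation}
\label{eqn:three}
R(\xi,\eta)-(p_1\xi+p_2\eta)^2=Q_1\,\xi^2+Q_2\,\eta^2+Q_3\,(\xi+\eta)^2 .
\end{equation}
They have degree at most two, and integer coefficients because the
coefficient of $\xi\eta$ on the left is divisible by $2$. If all $Q_i$ are
negative, the right hand side of \eqref{eqn:three} is negative definite, so
$R$ is negative at any non-trivial zero of $p_1\xi+p_2\eta$. Conversely,
suppose that $R$ takes a negative value. Let $E=\xi^2+\eta^2+(\xi+\eta)^2$,
and let $-\gamma<0$ be the minimum of $R/E$. Then $R+\gamma E$ is a singular
positive semi-definite binary form, so it equals $(p_1\xi+p_2\eta)^2$ for
some real $p_1,p_2$. For these values $Q_1=Q_2=Q_3=-\gamma$.
\end{proof}

\section{Algorithms for Removing Quantifier Blocks}
\label{sec:algo}

\subsection{Algorithmic Preliminaries}
As $m$ is fixed, we may replace the matrix of an $m$-quadric formula by the
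list of the sign vectors in $\{-1,0,1\}^m$ that satisfy it.

\begin{proposition}
\label{pro:drop}
For fixed $m$, the problem $\Sigma(m,1)$ is solvable in polynomial time, and
$\Sigma(m,\omega)\in\Sigma_{\omega-1}\R$ for $\omega\ge2$.
\end{proposition}

\begin{proof}
Polynomials $Q_1,\ldots,Q_m$ of degree at most two realize the sign vector
$\sigma$ if and only if
\[
\sum_{\sigma_i=0}Q_i^2+\sum_{\sigma_i\ne0}(Q_iw_i^2-\sigma_i)^2
\]
has a real zero, the $w_i$ being new variables. This is a polynomial of
degree at most $6$ in $Q_1,\ldots,Q_m,w_1,\ldots,w_m$, so Theorem
\ref{the:GP} applies. Taking $D=\Z$ proves the first claim.

The same algorithm runs on arbitrary real coefficients, as a polynomial time
Blum--Shub--Smale machine with integer constants. For such a machine and a
given input length, one can write down in polynomial time an existential
formula defining the set of rejected inputs, by quantifying over the values
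computed in a run \cite[Chapter 5]{BCSS}. Given an $m$-quadric formula
$\exists y\,\Psi(x,y)$, substitute for the inputs the coefficients of the
$Q_i(x,\cdot)$, which are polynomials in $x$, and negate. This gives an
equivalent universal formula, with an unrestricted matrix. By negation, a
universal $m$-quadric formula is likewise converted into an existential one.
Converting the innermost block of a sentence in this way merges it with the
preceding block.
\end{proof}

\begin{definition}
A {\em partly quadratic formula of type $(k,c)$} is a formula
$\exists s\in\R^k\,\exists z\,\Psi(s,x,z)$, where $\Psi$ is a Boolean
combination of sign conditions on at most $c$ integer polynomials, each of
degree at most $2$ in $(x,z)$. Their degrees in the {\em parameters} $s$ are
arbitrary, and they are written densely in $s$.
\end{definition}

A system of equations that are affine in $(x,z)$ counts as a single
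polynomial here, by taking the sum of squares.

\begin{lemma}
\label{lem:partly}
For fixed $k$ and $c$, a partly quadratic formula of type $(k,c)$ can be
transformed in polynomial time into an equivalent existential
$(c+3k)$-quadric formula.
\end{lemma}

\begin{proof}
Let $d\ge1$ bound the degrees in $s$. Put $v_0=(1,x,z)$. For each non-zero
$\alpha\in\{0,\ldots,d\}^k$, introduce a vector $v_\alpha$ of new variables,
of the same length as $v_0$. A polynomial $\sum_\alpha s^\alpha P_\alpha(x,z)$
of $\Psi$ is replaced by the quadric $\sum_\alpha B_\alpha(v_0,v_\alpha)$,
where $B_\alpha$ is an integer bilinear form with
$B_\alpha(v_0,v_0)=P_\alpha$. It remains to express that
$v_\alpha=s^\alpha v_0$ for some $s$ and all $\alpha$.

For $1\le i\le k$, let $u_i$ be the concatenation of the $v_\alpha$ with
$\alpha_i<d$, and let $w_i$ be that of the corresponding $v_{\alpha+e_i}$,
where $e_i$ is the $i$-th unit vector. The condition is that each $w_i$ be a
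scalar multiple of $u_i$. Since $u_i$ has a coordinate equal to $1$, the
equality case of the Cauchy--Schwarz inequality shows that this is equivalent
to
\[
\exists p_i\,\exists p_i'\quad
|u_i|^2=p_i^2\ \wedge\ \la u_i,w_i\ra=p_ip_i'\ \wedge\ |w_i|^2=(p_i')^2 .
\qedhere
\]
\end{proof}

For a real symmetric matrix $A$, we denote by $\ind(A)$ the number of its
negative eigenvalues, and we write $A\succeq0$ if $\ind(A)=0$.

\begin{lemma}
\label{lem:pencil}
Let $A(s),B(s)$ be symmetric $n\times n$ matrices whose entries are integer
polynomials of degree at most one in a single variable $s$. Each of the
conditions
\[
A(s)=0,\qquad \ind(A(s))=j,\qquad B(s)|_{\ker A(s)}\succeq0
\]
can be expressed, in polynomial time, as a Boolean combination of sign
conditions on four polynomials in $\Z[s]$.
\end{lemma}

\begin{proof}
The polynomial $\chi(T)=\det(T\cdot\mathrm{Id}-A(s))$ has only real roots for
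real $s$. By Descartes' rule, the signs of its coefficients determine the
index and the rank of $A(s)$, as in \cite{BPaR}. Let $\chi_l$ be the quotient
of $\chi$ on division by $T^l$. If $\dim\ker A(s)=l$, then $\chi_l(A(s))$ is a
non-zero multiple of the orthogonal projection onto $\ker A(s)$. The third
condition then says that $\chi_l(A(s))B(s)\chi_l(A(s))\succeq0$, which is
again read off a characteristic polynomial. So in each case we can compute,
in polynomial time, a family of polynomials in $\Z[s]$ whose signs determine
membership in the set $U\subset\R$ in question.

Let $p$ be the square-free part of the product of the non-zero members of the
family. For $\epsilon\in\{-1,0,1\}$, each connected component of
$\{\sign(p)=\epsilon\}$ lies in $U$ or is disjoint from it. These components
have disjoint closures, because the roots of $p$ are simple. By real root
isolation \cite[Chapter 10]{BPRbook}, we find in polynomial time which
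components lie in $U$, and rational points separating consecutive ones. Let
$r_\epsilon$ be a product of integer linear factors, one for each separating
point across which membership changes. With the right choice of sign,
$r_\epsilon$ is positive on the components contained in $U$ and negative on
the others. Then $U$ is defined by
$\bigvee_\epsilon(\sign(p)=\epsilon\wedge r_\epsilon>0)$.
\end{proof}

\subsection{The Case of One Quadric}
Consider a sentence with variables $x_1,\ldots,x_n$, quantified in this
order, and with matrix $\sign(Q)\in\Gamma$, where $\Gamma\subset\{-1,0,1\}$.
Let $H(x_0,\ldots,x_n)$ be the quadratic form with $H(1,x)=Q(x)$.

Call a linear substitution {\em triangular} if it replaces each $x_i$ by
$c_ix_i$ plus a linear form in $x_0,\ldots,x_{i-1}$, where $c_i\ne0$ and
$c_0>0$. Applying it to $H$ does not change the truth of the sentence.
Indeed, it acts bijectively on each variable once the earlier ones are fixed,
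and by homogeneity all positive values of $x_0$ are equivalent. Call a form
{\em reduced} if it is a sum of terms $\pm x_i^2$ and $x_ix_j$ ($i<j$), with
no variable occurring in two terms. The next lemma is the classical normal
form of a quadratic form with respect to a flag.

\begin{lemma}
\label{lem:reduced}
Some real triangular substitution takes $H$ to a reduced form, and this form
can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on the number of variables. A form in $x_0$ alone is reduced
by scaling. Otherwise let $x_n$ be the last variable, and write
$H=ax_n^2+Lx_n+H'$. If $a\ne0$, completing the square and scaling splits off
$\pm x_n^2$. If $a=0$ and $L=0$, the variable $x_n$ does not occur. If $a=0$
and $L\ne0$, let $x_j$ be the last variable in $L$. We may assume $L=x_j$, by
a substitution for $x_j$ if $j\ge1$ and by scaling $x_n$ if $j=0$. Then
$H=x_j(x_n+L')+H''$, where $L'$ does not involve $x_n$, and $H''$ involves
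neither $x_j$ nor $x_n$. Taking $x_n+L'$ as the new $x_n$ splits off
$x_jx_n$. In each case we continue with the remaining variables.

To find the reduced form we do not need the substitution. Triangular
substitutions preserve the subspaces $E_i=\{x_0=\cdots=x_{i-1}=0\}$. Hence
they preserve the rank of the bilinear form of $H$ on $E_i\times E_j$, and
the signature of $H$ on $E_i$. These numbers can be computed from $H$ in
polynomial time. The matrix of a reduced form has at most one non-zero entry
in each row and column. So the rank on $E_i\times E_j$ counts its non-zero
entries in rows $\ge i$ and columns $\ge j$, and the ranks determine which
terms occur. The signature on $E_i$ is the sum of the coefficients of the
$x_l^2$ with $l\ge i$, so the signatures determine the signs.
\end{proof}

A {\em decision list} is a formula of the shape
\begin{equation}
\label{eqn:list}
\text{if }z_1\ne0\text{ then }\tau_1,\ \ldots,\
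\text{else if }z_r\ne0\text{ then }\tau_r,\ \text{else }\sign(H)\in\Gamma,
\end{equation}
where $H$ is reduced, the $\tau_l$ are truth values, and the $z_l$ are
distinct variables among $x_0,\ldots,x_n$ that do not occur in $H$. Its
negation is the decision list obtained by negating the $\tau_l$ and
complementing $\Gamma$.

\begin{algorithm}[Sentences with one quadric]
\label{alg:one}
\leavevmode
\head{Input} A $1$-quadric sentence.
\head{Output} Its truth value.
\head{Procedure}
\head{Step 1.} Replace $H$ by its reduced form, and regard the matrix as a
decision list with $r=0$.
\head{Step 2.} For $i=n,\ldots,1$, eliminate $x_i$. For a universal
quantifier, negate the list, eliminate an existential quantifier, and negate
again. For an existential quantifier proceed as follows.
\begin{enumerate}
\item[(a)] Suppose $x_i=z_l$. If $\tau_l$ is false, delete the $l$-th entry.
If it is true, delete the entries $l,\ldots,r$ and put $\Gamma=\{-1,0,1\}$.
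\item[(b)] Suppose $H=H'+\epsilon x_i^2$, with $\epsilon=\pm1$. Replace $H$ by
$H'$, and $\Gamma$ by the set of $\sigma\in\{-1,0,1\}$ such that
$\sign(\sigma+\epsilon t^2)\in\Gamma$ for some $t\in\R$.
\item[(c)] Suppose $H=H'+x_jx_i$. Replace $H$ by $H'$, and append the entry
$z_{r+1}=x_j$, with $\tau_{r+1}$ true if and only if $\Gamma\ne\emptyset$.
\item[(d)] If $x_i$ does not occur, leave the list unchanged.
\end{enumerate}
\head{Step 3.} Evaluate the list at $x_0=1$.
\end{algorithm}

\head{Proof of Correctness:}
Step 1 preserves truth by Lemma \ref{lem:reduced}. In (a), if
$z_1=\cdots=z_{l-1}=0$, we may choose between $\tau_l$ and the rest of the
list, which does not involve $x_i$. In (b), the set of signs taken by
$H'+\epsilon x_i^2$ depends only on the sign of $H'$. In (c), $H$ takes all
real values if $x_j\ne0$, and equals $H'$ otherwise. As $H$ is reduced, $x_j$
occurs neither in $H'$ nor among $z_1,\ldots,z_r$, so the result again has
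the shape \eqref{eqn:list}.\qed

\head{Complexity Analysis:}
Step 1 takes polynomial time by Lemma \ref{lem:reduced}. The other steps
update a list of length at most $n+1$ and create no new coefficients.\qed

\subsection{The Case of Two Quadrics}
\label{subsec:two}

\subsubsection{Theorems of the alternative}
Call a real polynomial of degree at most two {\em flat} if it has degree at
most one or does not take both signs. The zero set of a flat polynomial is
empty or an affine subspace.

Part (1) of the next proposition is Yuan's lemma \cite{Yua}, and part (2) is
a form of the S-lemma with equality \cite{XWS}. Part (3) can be derived from
the convexity results of \cite{FO,NCS}; see also \cite{NSX}. We give direct
proofs of the statements that we need. They use the theorem of Dines
\cite{Din} that the image of a real vector space under a pair of quadratic
forms is a convex cone.

\begin{proposition}
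\label{pro:alt}
Let $f_1,f_2\in\R[y_1,\ldots,y_n]$ have degree at most two.
\begin{enumerate}
\item The system $f_1<0$, $f_2<0$ has no solution if and only if
$sf_1+(1-s)f_2\ge0$ on $\R^n$ for some $s\in[0,1]$.
\item The system $f_1=0$, $f_2<0$ has no solution if and only if either
$f_2+sf_1\ge0$ on $\R^n$ for some $s\in\R$, or $f_1$ is flat and $f_2\ge0$ on
$\Zer(f_1)$.
\item The system $f_1=f_2=0$ has no solution if and only if, for one of the
pairs $(g,h)=(f_1,\pm f_2)$ or $(g,h)=(f_2+sf_1,\pm f_1)$ with $s\in\R$, the
polynomial $g$ is flat and $h>0$ on $\Zer(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency is clear in all cases, so assume that the system has no solution.
Let $F_i(y_0,y)$ be the quadratic form with $F_i(1,y)=f_i(y)$, and let $K$ be
the convex cone $(F_1,F_2)(\R^{n+1})$.

(1) Since the points with $y_0\ne0$ are dense, $K$ misses the open negative
quadrant. A linear form separating the two cones has non-negative
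coefficients, and normalizing it gives $s$.

(2) We may assume that $f_1$ is not flat. Then $F_1$ is indefinite, so its
non-singular zeros are dense in $\Zer(F_1)$. Each non-singular zero is a
limit of zeros with $y_0\ne0$. Otherwise $F_1$ would vanish on an open subset
of the hyperplane $y_0=0$, and $f_1$ would have degree at most one. Hence
$F_2\ge0$ on $\Zer(F_1)$, that is, $K$ misses the ray
$\{0\}\times(-\infty,0)$. Separation gives $(\lambda_1,\lambda_2)\ne0$ with
$\lambda_2\ge0$ and $\lambda_1F_1+\lambda_2F_2\ge0$. As $F_1$ is indefinite,
$\lambda_2>0$, and we take $s=\lambda_1/\lambda_2$.

(3) Suppose that some non-trivial linear combination of $f_1,f_2$ is flat. Up
to a scalar it is one of the listed polynomials $g$. The corresponding $h$
has no zero on the connected or empty set $\Zer(g)$, so one of the two signs
works. It remains to derive a contradiction when no such combination is flat.
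In that case the homogeneous quadratic parts $a_1,a_2$ of $f_1,f_2$ are
linearly independent, and in particular $n\ge2$.

Suppose first that $a_1,a_2$ are coprime. The function
$f=f_1+\sqrt{-1}\,f_2$ has no zero on $\R^n$, so it has a continuous argument
$\theta$. The image of $f$ lies in no closed half-plane bounded by a line
through $0$. Hence $\theta(y+e)-\theta(y)>\pi$ for some $y,e\in\R^n$. The
complex common zeros of $a_1,a_2$ have codimension two. So, after perturbing
$e$, we can find a real $2$-dimensional subspace $\Pi\ni e$ on which
$a_1,a_2$ have no common zero except $0$.

For $v\in\Pi\setminus\{0\}$, the complex polynomial $t\mapsto f(y+tv)$ has
degree two and no real root. The number of its roots in the upper half-plane
is constant on the connected set $\Pi\setminus\{0\}$. Replacing $v$ by $-v$
exchanges the two half-planes, so this number is one. Thus
$f(y+te)=c\,(t-\zeta_1)(t-\zeta_2)$, with $\zeta_1,\zeta_2$ in opposite
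half-planes. As $t$ goes from $0$ to $1$, the arguments of the two factors
move in opposite directions, each by less than $\pi$. This contradicts the
choice of $y$ and $e$.

Suppose now that $a_1,a_2$ have a common factor. In suitable real
coordinates $a_i=y_1M_i$, with $M_1,M_2$ independent linear forms. Write
$y=(t,y')$, and let $M_i'$ be the restriction of $M_i$ to $t=0$. Then
\[
f_i=(tM_i'+b_i)(y')+c_i(t),
\]
with linear forms $b_i$. If $M_1',M_2'$ are independent, so are the forms
$tM_i'+b_i$ for large $t$, and there is a common zero. Otherwise $y_1$ lies
in the span of $M_1,M_2$. Changing the basis $f_1,f_2$ and the coordinates,
we may assume that
\[
f_1=b_1(y')+c_1(t),\qquad f_2=ty_2+b_2(y')+c_2(t),
\]
where $\deg(c_1)=2$ and $\deg(c_2)\le1$. There are three cases.
\begin{itemize}
\item If $b_1$ is not a multiple of $y_2$, the two linear parts in $y'$ are
again independent for large $t$.
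\item If $b_1=\gamma y_2$ with $\gamma\ne0$, put $y_2=-c_1(t)/\gamma$ and
$y_3=\cdots=y_n=0$. Then $f_1=0$, and $f_2$ is a cubic in $t$, which has a
real root.
\item If $b_1=0$, then $c_1$ has two distinct real roots, because $f_1$ is
not flat. At one of them the coefficient of $y_2$ in $f_2$ is non-zero.
\end{itemize}
In each case $f_1,f_2$ have a common zero, a contradiction.
\end{proof}

\subsubsection{Existential certificates}
We next express these alternatives without universal quantifiers, keeping the
conditions on the Hessians apart from the rest.

\begin{lemma}
\label{lem:cert}
Let $g,h\in\R[y_1,\ldots,y_n]$ have degree at most two and Hessians $A,B$, and
let $\rel$ be one of $\ge$, $>$.
\begin{enumerate}
\item We have $h\rel0$ on $\R^n$ if and only if $B\succeq0$ and
\[
\exists y\quad\nabla h(y)=0\ \wedge\ h(y)\rel0 .
\]
\item We have $g\ge0$ on $\R^n$, $\Zer(g)\ne\emptyset$, and $h\rel0$ on
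$\Zer(g)$, if and only if $A\succeq0$, $B|_{\ker A}\succeq0$ and
\[
\exists y\,\exists z\quad\nabla g(y)=0\ \wedge\ g(y)=0\ \wedge\
\nabla h(y)=Az\ \wedge\ h(y)\rel0 .
\]
\item We have $\deg(g)=1$ and $h\rel0$ on $\Zer(g)$ if and only if $A=0$ and
\begin{multline*}
\exists\mu\in\R\ \exists y\,\exists z\quad
\nabla g(y)\ne0\ \wedge\ g(y)=0\ \wedge\ \nabla h(y)=\mu\nabla g(y)\ \wedge\
h(y)\rel0\\
\wedge\ \Big(B\succeq0\ \vee\
\big(\ind(B)=1\wedge Bz=\nabla g(y)\wedge\la Bz,z\ra\le0\big)\Big).
\end{multline*}
\item The polynomial $g$ is flat and $h\rel0$ on $\Zer(g)$ if and only if one
of $\pm g$ is positive on $\R^n$, or the conditions in {\rm(2)} hold for one
of the pairs $(\pm g,h)$, or those in {\rm(3)} hold for $(g,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic polynomial that is bounded below on an affine space attains its
minimum there. So $h\rel0$ on a non-empty affine subspace with direction $W$
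if and only if $B|_W\succeq0$ and the subspace contains a point $y$ with
$\nabla h(y)\perp W$ and $h(y)\rel0$. Taking $W=\R^n$ gives (1). In (2), the
conditions on $g$ say that $0$ is its minimum, attained at $y$. Then
$\Zer(g)=y+\ker A$, and $(\ker A)^\perp$ is the image of $A$.

For (3), let $b\ne0$ be the constant gradient of $g$. We must check that the
second line of the formula expresses $B|_{b^\perp}\succeq0$. Suppose that
$B|_{b^\perp}\succeq0$ and $B\not\succeq0$. Then $\ind(B)=1$. If $b$ were not
in the image of $B$, we would have $b^\perp+\ker B=\R^n$, and so
$B\succeq0$. Hence $b=Bz$ for some $z$. If $\la Bz,z\ra>0$, then
$\R^n=\R z\oplus b^\perp$ is a $B$-orthogonal decomposition, and again
$B\succeq0$. Hence $\la Bz,z\ra\le0$.

Conversely, let $\ind(B)=1$, $b=Bz$ and $\la Bz,z\ra\le0$, and suppose that
$\la Bv,v\ra<0$ for some $v\in b^\perp$. Then $B$ is positive semi-definite
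on the $B$-orthogonal complement $W$ of $v$, and $z\in W$. It follows that
$\la Bz,z\ra=0$, so $z$ is $B$-orthogonal to $W$ as well as to $v$. Thus
$b=Bz=0$, a contradiction.

Part (4) lists the cases in the definition of a flat polynomial.
\end{proof}

\begin{algorithm}[Exchange of a universal block, two quadrics]
\label{alg:two}
\leavevmode
\head{Input} A formula $\forall y\,\Psi(x,y)$, where $\Psi$ is a Boolean
combination of sign conditions on two quadrics $Q_1,Q_2$.
\head{Output} An equivalent existential $m_0$-quadric formula.
\head{Procedure}
\head{Step 1.} List the sign vectors $\sigma\in\{-1,0,1\}^2$ that do not
satisfy $\Psi$. Perform Steps 2--4 for each of them, with new bound variables
each time.
\head{Step 2.} Permute $Q_1(x,\cdot),Q_2(x,\cdot)$ and change their signs to
obtain $f_1,f_2$ for which $\sigma$ becomes one of the three systems of
Proposition \ref{pro:alt}. Write down the corresponding criterion, with its
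parameter $s$.
\head{Step 3.} Rewrite the criterion by Lemma \ref{lem:cert}. Replace each
vector equation or inequation by a condition on a sum of squares.
\head{Step 4.} Rewrite each condition on the Hessians by Lemma
\ref{lem:pencil}.
\head{Step 5.} Form the conjunction over all listed $\sigma$, move the
quantifiers to the front, and apply Lemma \ref{lem:partly}, with the
variables $s$ and $\mu$ as parameters.
\end{algorithm}

\head{Proof of Correctness:}
The input formula holds at $x$ exactly when no listed sign vector is realized
by $Q_1(x,\cdot),Q_2(x,\cdot)$. By Proposition \ref{pro:alt} and Lemma
\ref{lem:cert}, Steps 2 and 3 express this correctly for every real $x$.
Since $Q_1,Q_2$ have total degree at most two, their Hessians with respect to
$y$ are integer matrices that do not depend on $x$. So the matrices $A,B$ in
Step 3 depend only on $s$, and affinely, and Lemma \ref{lem:pencil} applies.

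For fixed $s$ and $\mu$, the vectors $\nabla g(y)$, $\nabla h(y)$, $Az$, $Bz$
are affine in $(x,y,z)$, while $g(y)$, $h(y)$ and $\la Bz,z\ra$ have degree at
most two. There are at most nine sign vectors, and each contributes an
absolutely bounded number of parameters and polynomials. Hence the formula
formed in Step 5 is partly quadratic of type $(k,c)$, with absolute constants
$k$ and $c$. We take $m_0=c+3k$.\qed

\head{Complexity Analysis:}
There is a bounded number of calls to Lemma \ref{lem:pencil}, each returning
polynomials of polynomially bounded degree and bit size. As $k$ and $c$ are
constants, Step 5 also takes polynomial time.\qed

\begin{proof}[Proof of Theorem \ref{the:dual}]
Algorithm \ref{alg:two} has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}

\begin{proof}[Proof of Theorem \ref{the:main}]
We begin with the upper bounds. Algorithm \ref{alg:one} proves (1), and
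Proposition \ref{pro:drop} gives the membership in (3). For (2), let
$\omega\ge2$, and apply Theorem \ref{the:dual} to the subformula starting at
the innermost block. If that block is existential, negate before and after.
The new block merges with the preceding one. This reduces $\Sigma(2,\omega)$
to $\Sigma(m_0,\omega-1)$ in polynomial time. By Proposition \ref{pro:drop},
the latter problem is solvable in polynomial time for $\omega=2$, and lies in
$\Sigma_{\omega-2}\R$ for $\omega\ge3$.

For hardness, consider a prenex sentence with $k\ge1$ blocks and an arbitrary
matrix. Suppose first that its innermost block is existential. By Lemma
\ref{lem:tseitin} we may assume, without adding a block, that the matrix is a
system of quadratic equations. Proposition \ref{pro:two} replaces this system
by
\[
\forall y\,\exists z\,(Q_1\ge0\wedge Q_2\ge0),
\]
and Proposition \ref{pro:three} replaces it by
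\[
\forall v\,(Q_1\ge0\vee Q_2\ge0\vee Q_3\ge0).
\]
If the innermost block is universal, we do the same for the negated sentence
and negate the result. In both cases we obtain an equivalent $2$-quadric
sentence with $k+2$ blocks, and an equivalent $3$-quadric sentence with $k+1$
blocks, each with the same first quantifier as the given one. This proves the
hardness in (2) and (3).

The reduction to two quadrics takes time polynomial in the length of the
sentence, uniformly in $k$. So it reduces the full first-order theory of the
reals to $\FO(2)$. Since every $\FO(m)$ is a fragment of that theory, (4)
follows.
\end{proof}

\end{document}
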